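\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm,booktabs,enumitem}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_{s,t}}
\allowdisplaybreaks

\title{Growth and limit shapes for representations of\\ simple Lie algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the representations of a complex simple Lie algebra, and describe a typical one, without fixing the algebra. Let $r$ be the rank and $h$ the Coxeter number. Whenever the number of irreducible representations of dimension at most $x$ tends to infinity, its logarithm is asymptotic to $rS(\frac{\log x}{rh})$, with a single function $S$ for all types. As $r\to\infty$, the highest weights have a limit shape in every range of $x$. It is Vershik's curve if $\log x=o(r^2)$, a member of a one-parameter family of heavy-tailed laws if $\log x\asymp r^2$, and the Cauchy law beyond this range. The same shapes describe the constituents of a uniformly random $n$-dimensional representation.
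\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\g$ be a complex simple Lie algebra of rank $r$ and Coxeter number $h$, so that $\g$ has $\frac{rh}2$ positive roots. Write $V_\lambda$ for the irreducible representation of highest weight $\lambda$ and $d(\lambda)$ for its dimension. We are interested in
\[
R_\g(x):=\#\{\lambda: d(\lambda)\le x\},
\]
in the number $p_\g(n)$ of all $n$-dimensional representations $\bigoplus_\lambda V_\lambda^{X_\lambda}$, and in the multiplicities $X_\lambda$ under the uniform measure $P_n$ on these representations.

For a fixed algebra much is known. Cahn \cite{Cahn} proved that
\begin{equation}\label{E:Cahn}
R_\g(x)\sim C_\g x^{\frac2h}\qquad(x\to\infty)
\end{equation}
with $C_\g>0$ (see also \cite{LL}), and Matuzas \cite{Mat} evaluated $C_\g$. Asymptotic formulas for $p_\g(n)$ in ranks two and three are due to Romik \cite{Romik}, to Bridges, Brindle, Bringmann, and Franke \cite{BBBF}, and to Au \cite{Au}. The starting point of this paper is the work of Bridges, Bringmann, and Nazaroglu \cite{BBN}, who asked for the structure of a typical representation of large dimension. For $\mathfrak{sl}_{r+1}(\mathbb C)$ with $r$ fixed, they found a limit shape and several limit laws by extending Fristedt's method \cite{Fristedt} for partitions.

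These results say nothing if the rank grows with the dimension. This situation arises in counting maximal subgroups \cite{GLM,GLT} and in the study of large unitary matrices \cite{Magee,MS}, and here the available results are upper bounds. Guralnick, Larsen, and Manack \cite{GLM} showed that $R_\g(x)\le x$ for every $\g$, with much smaller bounds in large rank. Guralnick, Larsen, and Tiep \cite{GLT}, working in positive characteristic, used pairs of partitions to bound the number of small restricted representations in type $A$ by $\exp(O(\sqrt{\log x}))$. To our knowledge, neither the asymptotic size of $\log R_\g(x)$ nor the shape of a typical highest weight has been determined uniformly in the rank. We determine both.

The answer comes from a variational problem. Let $\Delta:=\{(s,t):0<s<t<1\}$, and let $\av{g}$ denote the mean of a function $g$ over $(s,t)$. For $\phi\in L^1(0,1)$ define the \emph{energy} and, if $\phi\geq0$, the \emph{entropy} by
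\[
\CE(\phi):=\iint_\Delta\log\av{e^\phi}\,ds\,dt,\qquad
\CH(\phi):=\int_0^1\psi(\phi(t))\,dt,
\]
where $\psi(u):=ue^u-(e^u-1)\log(e^u-1)$. For $\tau\ge0$ set
\begin{equation}\label{E:S}
S(\tau):=\sup\{\CH(\phi):\phi\ge0,\ \CE(\phi)\le\tau\}.
\end{equation}

\begin{thm}\label{T:growth}
Uniformly over all complex simple Lie algebras, we have
\[
\log R_\g(x)\sim r\,S\!\left(\frac{\log x}{rh}\right)\qquad\text{as }\ \frac{\log x}{\log h}\to\infty .
\]
Moreover, $\frac1r\log R_\g(e^{rh\tau})-S(\tau)\to0$ as $r\to\infty$, uniformly for $\tau\ge0$. The function $S$ is increasing, concave, and differentiable on $(0,\infty)$, and
\[
S(\tau)\sim\pi\sqrt{\frac{8\tau}{3\log(1/\tau)}}\quad(\tau\to0),\qquad
S(\tau)=2\tau+\log(2\pi)-\frac12+o(1)\quad(\tau\to\infty).
\]
\end{thm}

\begin{rem}
Taking $x=h^K$ shows that $R_\g(x)$ is bounded if $\frac{\log x}{\log h}$ is. So the theorem covers every sequence along which $R_\g(x)\to\infty$. Since $S(\tau)>2\tau$, the exponent in \eqref{E:Cahn} remains correct precisely if $r^{-2}\log x\to\infty$. The constant $\log(2\pi)-\frac12$ agrees with the limit of $\frac1r\log C_\g$ computed from \cite{Mat}.
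\end{rem}

The Witten zeta function $\zeta_\g(s):=\sum_\lambda d(\lambda)^{-s}$ converges for $s>\frac2h$. We obtain its size on the scale of this abscissa.

\begin{cor}\label{C:zeta}
For $\beta>2$ we have $\frac1r\log\zeta_\g(\frac\beta h)\to\sup_{\tau\ge0}(S(\tau)-\beta\tau)$ as $r\to\infty$.
\end{cor}

We turn to limit shapes. Put $Y_\phi(t):=\int_{1/2}^te^{\phi}$. We prove that \eqref{E:S} has a unique maximizer $\phi$ for each $\tau>0$, and we let $f_\tau$ be the probability density with quantile function $Y_\phi$. This density is even. With $\beta:=S'(\tau)>2$ and a constant $C>0$, it satisfies
\begin{equation}\label{E:FD}
f_\tau(y)=\frac1{1+C\exp\left(\beta\int_\R\log|y-z|\,f_\tau(z)\,dz\right)},\qquad
f_\tau(y)\sim\frac1{C|y|^{\beta}}\quad(|y|\to\infty).
\end{equation}

In large rank $\g$ is classical, and we use the standard coordinates $\lambda_i$ for weights. Let $\rho$ be the Weyl vector. We attach to $\lambda$ a list of numbers $\bm\ell$ and one or two partitions. In type $A$, the list $\bm\ell$ consists of the $r+1$ coordinates of $\lambda+\rho$, translated to have median zero. After normalizing $\lambda_{\lfloor r/2\rfloor+1}=0$, the positive $\lambda_i$ form one partition and the absolute values of the negative $\lambda_i$ form another. In types $B$, $C$, and $D$, the list $\bm\ell$ consists of the coordinates of $\lambda+\rho$ and their negatives, and there is one partition, with parts $\lfloor|\lambda_i|\rfloor$.

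Consider a sequence of pairs $(\g,\tau)$ such that
\begin{equation}\label{E:regime}
r\to\infty,\qquad\frac{rh\tau}{\log h}\to\infty,\qquad\tau\to\tau_*\in[0,\infty].
\end{equation}
Depending on $\tau_*$, we call $\lambda$ \emph{$\ve$-typical} if the following holds.
\begin{enumerate}
\item For $\tau_*=0$, each partition $\mu$ attached to $\lambda$ satisfies $\sup_{u\ge\ve}|m^{-1/2}\mu_{\lceil u\sqrt m\rceil}-v(u)|\le\ve$, where
\[
m:=\frac{h^2\tau}{\log(1/\tau)},\qquad v(u):=-\frac1\gamma\log\left(1-e^{-\gamma u}\right),\qquad\gamma:=\frac\pi{\sqrt6}.
\]
The graph of $v$ is Vershik's curve \cite{Vershik,DVZ}.
\item For $0<\tau_*<\infty$, the empirical distribution of $\bm\ell/h$ is within L\'evy distance $\ve$ of $f_{\tau_*}(y)\,dy$.
\item For $\tau_*=\infty$, the empirical distribution of $2e^{3/2-2\tau}\bm\ell/h$ is within L\'evy distance $\ve$ of $\frac{dy}{\pi(1+y^2)}$.
\end{enumerate}
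We set $\omega:=\sqrt m$ in the first case and $\omega:=r$ in the other two. In all cases $\omega\to\infty$.

\begin{thm}\label{T:shape}
Assume \eqref{E:regime} with $\tau=\frac{\log x}{rh}$, and let $\ve>0$. There exists $c>0$ such that, for $r$ sufficiently large, at most $e^{-c\omega}R_\g(x)$ of the weights $\lambda$ with $d(\lambda)\le x$ fail to be $\ve$-typical.
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
range & $\frac1r\log R_\g(x)$ & scaling & limit shape\\
\hline
$\tau\to0$ & $(1+o(1))\,\pi\sqrt{\frac{8\tau}{3\log(1/\tau)}}$ & $m^{-1/2}\mu$ & Vershik's curve\\
$\tau\to\tau_*\in(0,\infty)$ & $S(\tau_*)+o(1)$ & $\bm\ell/h$ & $f_{\tau_*}$\\
$\tau\to\infty$ & $2\tau+\log(2\pi)-\frac12+o(1)$ & $2e^{3/2-2\tau}\bm\ell/h$ & Cauchy law\\
\bottomrule
\end{tabular}
\caption{The three regimes as $r\to\infty$, with $x=e^{rh\tau}$}
\end{table}

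Our last result answers the question of \cite{BBN}, at the level of limit shapes, for every rate of growth of the rank.

\begin{thm}\label{T:random}
Let $\tau:=\frac{\log n}{r(h+2)}$.
\begin{enumerate}
\item Uniformly over all complex simple Lie algebras, we have
\[
\log\left(\frac{\log p_\g(n)}{\log n}\right)\sim rS(\tau)\qquad\text{as }\ \frac{\log n}{\log h}\to\infty.
\]
\item If \eqref{E:regime} holds and $\ve>0$, then under $P_n$ we have
\[
\frac1n\sum_{\lambda\ \ve\text{-typical}}d(\lambda)X_\lambda\to1\qquad\text{in probability}.
\]
\end{enumerate}
\end{thm}

The proofs view the coordinates of $\lambda+\rho$ as particles on a lattice. By Weyl's formula, an upper bound on the dimension acts as a logarithmic attraction between them. There is no confining potential, and a few large gaps can carry a positive proportion of both the energy and the entropy. We therefore work with the logarithms of the gaps, in which \eqref{E:S} is a strictly concave problem. Compactness then comes from a stability estimate for the one-dimensional logarithmic Hardy--Littlewood--Sobolev inequality of Carlen--Loss \cite{CL} and Beckner \cite{Beckner}. The idea of deducing this inequality from Jensen's inequality is due to Calvez and Carrillo \cite{CC}. Stability estimates in the plane, in terms of the density, are proved in \cite{CF,Carlen}. We need to control the logarithms of the gaps instead, and we prove such an estimate directly.

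Section \ref{S:var} treats the variational problem. Sections \ref{S:large} and \ref{S:small} count irreducible representations for $\tau_*>0$ and $\tau_*=0$, respectively, which proves Theorems \ref{T:growth} and \ref{T:shape}. Theorem \ref{T:random} is proved in Section \ref{S:random}, and Section \ref{S:end} lists some questions that remain open.

\section{The variational problem}\label{S:var}

\subsection{Stability of the Cauchy profile}
Fubini's theorem gives, for $0<a\le1$,
\begin{equation}\label{E:mean}
\iint_{\Delta\cap\{t-s\le a\}}\av{|\phi|}\,ds\,dt\le a\|\phi\|_1 .
\end{equation}
Since $\log\av{e^\phi}\ge\av\phi$, the energy is well defined on $L^1$ with values in $(-\infty,\infty]$. It is nondecreasing, it is convex by H\"older's inequality, and $\CE(\phi+a)=\CE(\phi)+\frac a2$ for constants $a$. Let
\[
\phi_\infty(t):=\log\left(\frac{\pi}{2\sin^2(\pi t)}\right)-\frac32,\qquad\text{so that}\quad Y_{\phi_\infty}(t)=-\tfrac12e^{-3/2}\cot(\pi t).
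\]
From $\cot(\pi s)-\cot(\pi t)=\frac{\sin(\pi(t-s))}{\sin(\pi s)\sin(\pi t)}$, $\int_0^1\log\sin(\pi t)\,dt=-\log2$, and $\iint_\Delta\log(t-s)=-\frac34$, we obtain $\CE(\phi_\infty)=0$ and $\int\phi_\infty=c_0:=\log(2\pi)-\frac32$. The \emph{deficit}
\[
\CD(\phi):=2\CE(\phi)-\int_0^1\phi+c_0
\]
vanishes at $\phi_\infty$ and is unchanged if a constant is added to $\phi$.

We use the following identity twice. For a bounded probability density $f$ on $\R$, let
\[
F_f(a):=\iint_{y<a<z}\frac{f(y)f(z)}{z-y}\,dy\,dz,\qquad Hf(a):=\mathrm{p.v.}\!\int_\R\frac{f(y)}{a-y}\,dy .
\]
Then $\int F_f=\frac12$ and $Hf\in L^2$. For a test function $\eta$, the antisymmetry of $H$ gives $\int F_f\eta'=\frac12\iint f(y)f(z)\frac{\eta(z)-\eta(y)}{z-y}=\int\eta f\,Hf$. Hence, as distributions,
\begin{equation}\label{E:Hilbert}
F_f'=-f\,Hf .
\end{equation}

\begin{lem}\label{L:stability}
There is an absolute constant $c>0$ such that, for $\phi\in L^1$ and $\xi:=\phi-\phi_\infty$,
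\[
\CD(\phi)\ge\log\cosh\left(c\left\|\xi-\textstyle\int\xi\right\|_1\right).
\]
Moreover, $\CD$ is lower semicontinuous on $L^1$ with respect to convergence in measure.
\end{lem}

\begin{proof}
Let $p_{s,t}$ be the probability density on $(s,t)$ proportional to $e^{\phi_\infty}$. The standard Cauchy density $f$ has $Hf(a)=\frac a{1+a^2}$, so \eqref{E:Hilbert} gives $F_f=\frac f2$. In quantile coordinates this says that $\iint_\Delta p_{s,t}(u)\,ds\,dt=\frac12$ for almost all $u$. Therefore
\begin{equation}\label{E:gap}
\CD(\phi)=2\iint_\Delta J_{s,t}\,ds\,dt,\qquad J_{s,t}:=\log\int e^\xi p_{s,t}-\int\xi p_{s,t}=\inf_{a\in\R}\int\left(e^{\xi-a}-1-(\xi-a)\right)p_{s,t}.
\end{equation}
The last integrand is nonnegative and tends to infinity as $|a|\to\infty$. By Fatou's lemma, each $J_{s,t}$ is lower semicontinuous under convergence almost everywhere, and then so is $\CD$. Passing to subsequences gives the second claim.

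Let $\eta:=\xi-\int\xi p_{s,t}$ and $b_{s,t}:=\int|\eta|p_{s,t}$. The positive and negative parts $\eta_\pm$ both have mean $\frac12b_{s,t}$, and $e^\eta=e^{\eta_+}+e^{-\eta_-}-1$. Jensen's inequality thus gives $J_{s,t}\ge\log\cosh(\frac12b_{s,t})$. As $\log\cosh$ is convex, we get $\CD(\phi)\ge\log\cosh B$ with $B:=\iint_\Delta b_{s,t}$.

It remains to show that $\|\xi-\int\xi\|_1\ll B$. By the triangle inequality,
\[
B\ge\iint_\Delta K(u,w)|\xi(u)-\xi(w)|\,du\,dw,\qquad K(u,w):=\int_0^u\!\!\int_w^1p_{s,t}(u)p_{s,t}(w)\,dt\,ds.
\]
We have $K\gg1$ for $u,w\in[\frac18,\frac78]$. So if $a$ is the mean of $\xi$ on this interval, then $\int_{1/8}^{7/8}|\xi-a|\ll B$. For $u\le\frac18$ and $2u\le w\le3u$, both densities are $\asymp\frac1u$ when $\frac u2\le s\le u$ and $\frac12\le t\le\frac34$, and hence $K(u,w)\gg\frac1u$. Integrating
\[
|\xi(u)-a|\le\frac1u\int_{2u}^{3u}\big(|\xi(u)-\xi(w)|+|\xi(w)-a|\big)\,dw
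\]
over $0<u<\frac18$ yields $\int_0^{1/8}|\xi-a|\le O(B)+\log(\frac32)\int_0^{3/8}|\xi-a|$. Since $\log(\frac32)<1$, the left-hand side is $O(B)$. The interval $(\frac78,1)$ is symmetric, and $\|\xi-\int\xi\|_1\le2\|\xi-a\|_1$.
\end{proof}

In particular,
\begin{equation}\label{E:coercive}
\CD(\phi)\ge0\qquad\text{and}\qquad\left\|\phi-\textstyle\int\phi\right\|_1\ll1+\CD(\phi).
\end{equation}

\subsection{The maximizer}
Write $\psi(u)=u+\chi(u)$. Then $\chi(0)=0$ and $\chi'(u)=\sum_{j\ge1}\frac{e^{-ju}}{j+1}$, so $\chi$ is strictly concave and increases strictly to $1$. For $\phi\ge0$ of finite energy we have
\begin{equation}\label{E:HD}
\CH(\phi)=2\CE(\phi)-\CD(\phi)+c_0+\int_0^1\chi(\phi).
\end{equation}
Together with the test functions $2\tau$ and $2\tau+\phi_\infty$, this shows that
\begin{equation}\label{E:Sbounds}
2\tau<S(\tau)\le2\tau+c_0+1\quad(\tau>0),\qquad\lim_{\tau\to\infty}(S(\tau)-2\tau)=c_0+1.
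\end{equation}
As $\CE$ is convex and $\CH$ is concave, $S$ is concave. It is also increasing, and so it is Lipschitz on $[a,\infty)$ for each $a>0$.

\begin{prop}\label{P:max}
\begin{enumerate}
\item For $0<\tau<\infty$, the problem \eqref{E:S} has a unique maximizer, which we write as $2\tau+\phi_\tau$. We have $\CE(\phi_\tau)=0$ and $\phi_\tau(1-t)=\phi_\tau(t)$.
\item Let $\tau_j\to\tau_*\in(0,\infty]$, and let $\theta_j\ge0$ satisfy $\CE(\theta_j)\le\tau_j+o(1)$ and $\CH(\theta_j)\ge S(\tau_j)-o(1)$. Then $e^{-2\tau_j}Y_{\theta_j}\to Y_{\phi_{\tau_*}}$ locally uniformly on $(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a sequence as in (2), first with $\tau_*<\infty$. It is bounded in $L^1$, because $\int\theta_j\le\CH(\theta_j)$. The function $\frac12(\theta_i+\theta_j)$ has energy at most $\tau_*+o(1)$, and hence entropy at most $S(\tau_*)+o(1)$. Therefore
\[
\int_0^1\left(\chi\left(\frac{\theta_i+\theta_j}2\right)-\frac{\chi(\theta_i)+\chi(\theta_j)}2\right)\to0\qquad(i,j\to\infty).
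\]
By strict concavity and the $L^1$ bound, $\theta_j$ converges in measure to some $\theta\in L^1$. Fatou's lemma gives $a:=2(\tau_*-\CE(\theta))\ge0$. By \eqref{E:HD} and Lemma \ref{L:stability},
\[
S(\tau_*)\le2\tau_*-\CD(\theta)+c_0+\int\chi(\theta)\le\CH(\theta+a)\le S(\tau_*).
\]
The middle inequality is strict if $a>0$. So $\CE(\theta)=\tau_*$ and $\theta$ is a maximizer. Applied to a maximizing sequence, this proves existence. Uniqueness follows from strict concavity and implies the symmetry. This proves (1). We also have $\int\theta_j=\CH(\theta_j)-\int\chi(\theta_j)\to\int\theta$, so $\theta_j\to\theta$ in $L^1$ by Scheff\'e's lemma.

If $\tau_*=\infty$, then \eqref{E:HD} and \eqref{E:Sbounds} force $\CD(\theta_j)\to0$ and $\CE(\theta_j)=\tau_j+o(1)$. Thus $\int\theta_j=2\tau_j+c_0+o(1)$, and Lemma \ref{L:stability} gives $\theta_j-2\tau_j\to\phi_\infty$ in $L^1$.

In both cases $\eta_j:=\theta_j-2\tau_j$ tends to $\phi_{\tau_*}$ in $L^1$, and $\limsup\CE(\eta_j)\le0=\CE(\phi_{\tau_*})$. Let $G_j:=\log\av{e^{\eta_j}}-\av{\eta_j}\ge0$, and define $G$ in the same way from $\phi_{\tau_*}$. Then $\liminf G_j\ge G$ pointwise, while $\limsup\iint G_j\le\iint G$ by \eqref{E:mean}. Hence $G_j\to G$ in $L^1(\Delta)$. It follows that the increments $Y_{\eta_j}(t)-Y_{\eta_j}(s)$ converge in measure to those of $Y_{\phi_{\tau_*}}$. They are monotone in $s$ and in $t$, and the limit is continuous, so the convergence is locally uniform.
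\end{proof}

\begin{prop}\label{P:EL}
The function $S$ is differentiable on $(0,\infty)$ with $S'>2$, and \eqref{E:FD} holds.
\end{prop}

\begin{proof}
Let $\beta$ be any supergradient of $S$ at $\tau$. Then $\phi:=2\tau+\phi_\tau$ maximizes $\CH-\beta\CE$. Since $\CE$ is Lipschitz for the supremum norm and $\psi'(0^+)=\infty$, we have $\phi>0$ almost everywhere. Bounded variations supported on the sets $\{\phi\ge a\}$, $a>0$, give
\[
\psi'(\phi(u))=\beta e^{\phi(u)}\int_0^u\!\!\int_u^1\frac{dt\,ds}{Y_\phi(t)-Y_\phi(s)}
\]
for almost all $u$. Integration over $u$ yields $\beta=2\int\psi'(\phi)>2$. So $\beta$ is unique and $S$ is differentiable.

Let $f:=f_\tau$, so that $f(Y_\phi)=e^{-\phi}$. As $\psi'(u)=-e^u\log(1-e^{-u})$, the last display says that $f=1-e^{-\beta F_f}$ almost everywhere on $\R$. By \eqref{E:Hilbert}, we may take $f$ absolutely continuous, with $f<1$ and $f'=-\beta f(1-f)Hf$. Because $Hf$ is locally integrable, $f$ has no zero. Now $f$ is bounded, and it has a finite logarithmic moment since $\CE(\phi)<\infty$. Hence $U(y):=\int\log|y-z|f(z)\,dz$ satisfies $U'=Hf$ and $U(y)=\log|y|+o(1)$ as $|y|\to\infty$. Thus $\log\frac f{1-f}+\beta U$ is constant, which gives \eqref{E:FD}.
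\end{proof}

\subsection{Coarse graining}
For $a\in\R$, let $T_a$ be the map of $(0,1)$ that adds $a$ to the coordinate $\log\frac t{1-t}$. The next lemma lets us average over blocks that are short in this coordinate.

\begin{lem}\label{L:coarse}
Let $0<\delta<\frac12$, and let $\phi,\theta\in L^1$ satisfy $\int_s^te^\theta\le\int_{T_{-\delta}s}^{T_\delta t}e^\phi$ on $\Delta$. Then
\[
\CE(\theta)\le\CE(\phi)+O\big(\delta\log(1/\delta)(1+\CD(\phi))\big).
\]
\end{lem}

\begin{proof}
We may assume that $\CE(\phi)<\infty$ and, after subtracting a constant from both functions, that $\int\phi=0$. Let $g(s,t):=\log\int_s^te^\phi$. Then $g_-\le\log\frac1{t-s}+\av{|\phi|}$, so \eqref{E:mean} and \eqref{E:coercive} give
\[
\iint_\Delta|g|\ll1+\CD(\phi),\qquad\iint_{\Delta\cap\{t-s\le\delta\}}g_-\ll\delta\log(1/\delta)(1+\CD(\phi)).
\]
The map $(s,t)\mapsto(T_{-\delta}s,T_\delta t)$ is injective with Jacobian $1+O(\delta)$. Its image contains all points of $\Delta$ with $t-s>\delta$. The lemma follows by a change of variables.
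\end{proof}

\section{Irreducible representations of large dimension}\label{S:large}

In this section $\g$ is classical, $x=e^{rh\tau}$, and \eqref{E:regime} holds with $\tau_*\in(0,\infty]$. No upper bound on $\tau$ in terms of $r$ is assumed.

\subsection{Weyl's formula}
We encode $\lambda$ by points $y_0<\dots<y_M$. In type $A$, let $M:=r$ and take the entries of $\bm\ell$. In the other types, let $M:=2r$ and take $0$ and the numbers $\pm(\lfloor|\lambda_i|\rfloor+r+1-i)$. Put
\[
k_i:=y_i-y_{i-1},\qquad w_{ij}:=\log\frac{y_j-y_i}{j-i}\quad(0\le i<j\le M).
\]
If $M=2r$, then $k_{M+1-i}=k_i$. The map $\lambda\mapsto\bm k:=(k_1,\dots,k_r)$ is onto $\N^r$ and at most four-to-one. Weyl's dimension formula reads
\begin{equation}\label{E:Weyl}
\log d(\lambda)=\begin{cases}\sum_{i<j}w_{ij}&\text{in type }A,\\[2pt]
\frac12\sum_{i<j}w_{ij}-b_\g\sum_{j=1}^rw_{r,r+j}+O(r)&\text{in types }B,C,D,\end{cases}
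\end{equation}
where $b_\g:=\frac12$ in types $B,C$ and $b_\g:=\frac32$ in type $D$. To see the error term, note that the positive points are the absolute values of the coordinates of $\lambda+\rho$, all shifted by the same number in $[0,1]$. This shift preserves differences. It changes the sum of the $i$th and $j$th of them, whenever this sum occurs in Weyl's formula, by a factor $1+O(\frac1{2r+2-i-j})$. Since $w_{r,r+j}=w_{r-j,r}=w_{r-j,r+j}$ for $M=2r$, the main term in \eqref{E:Weyl} is always a combination of the $w_{ij}$ with nonnegative coefficients of sum $\frac{rh}2$.

Let $\phi_{\bm k}$ be the function equal to $\log k_i$ on the \emph{cell} $(\frac{i-1}M,\frac iM)$, for $1\le i\le M$.

\begin{lem}\label{L:Weyl}
For $r$ sufficiently large and all $\lambda$, we have
\[
\frac{\log d(\lambda)}{rh}\ge\CE(\phi_{\bm k})-O\left(\frac{\log r}r\big(1+\CD(\phi_{\bm k})\big)\right).
\]
\end{lem}

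\begin{proof}
Write $\CD:=\CD(\phi_{\bm k})$, $\nu:=\int\phi_{\bm k}$, $w_{ij}':=w_{ij}-\nu$, and $Z:=\sum_{i<j}w_{ij}'$. For $s$ in the $(i+1)$th cell and $t$ in the $j$th cell we have $\int_s^te^{\phi_{\bm k}}\le\frac{y_j-y_i}M$. This part of $\Delta$ has area $M^{-2}$, or half of that if $j=i+1$. Since $\sum_iw'_{i,i+1}=0$, we obtain
\begin{equation}\label{E:Z}
\frac{\CD-c_0}2=\CE(\phi_{\bm k})-\frac\nu2\le\frac Z{M^2}+O\left(\frac{\log r}r\right).
\end{equation}
Jensen's inequality and \eqref{E:coercive} give $\sum(w'_{ij})_-\le M^2\|\phi_{\bm k}-\nu\|_1\ll M^2(1+\CD)$. If $M=2r$, then $w'_{r,r+j}\le w'_{i,r+j}+\log M$ for $0\le i<r$. Averaging over $i$ yields
\[
\sum_{j=1}^rw'_{r,r+j}\le\frac1r\sum_{i<j}(w'_{ij})_++r\log M\le\frac Zr+O\big(r\log r\,(1+\CD)\big).
\]
So in all types \eqref{E:Weyl} gives
\[
\frac{\log d(\lambda)}{rh}-\frac\nu2\ge\left(1+O\left(\frac1r\right)\right)\frac Z{M^2}-O\left(\frac{\log r}r(1+\CD)\right),
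\]
and we conclude by \eqref{E:Z}.
\end{proof}

\subsection{Counting}
For integers $K\ge b\ge1$, there are $\binom Kb$ vectors in $\N^b$ with sum at most $K$. By Stirling's formula,
\begin{equation}\label{E:binom}
b^{-1/2}e^{b\psi(\log(K/b))}\ll\binom Kb\le e^{b\psi(\log(K/b))}.
\end{equation}

\begin{lem}\label{L:lower}
We have $\log R_\g(x)\ge r(S(\tau)-o(1))$.
\end{lem}

\begin{proof}
Fix $\ve>0$. There is a continuous function $\eta$ on $[0,1]$, symmetric about $\frac12$ and independent of $r$, such that for large $r$
\[
2\tau+\eta\ge0,\qquad\CE(\eta)<0,\qquad\CH(2\tau+\eta)\ge S(\tau)-\ve.
\]
Indeed, let $A$ be large and $a>0$ small. If $\tau_*=\infty$, take $\eta:=\min(\phi_\infty,A)-a$. Otherwise $(1-a)\min(2\tau_*+\phi_{\tau_*},A)+a\tau_*$ has energy less than $\tau_*$, by convexity. We then let $2\tau_*+\eta$ be a close continuous approximation to it in measure, with the same upper and lower bounds.

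Cut $\{1,\dots,r\}$ into intervals $B$ of length $\asymp\sqrt r$. Consider the $\bm k\in\N^r$ with
\[
\sum_{i\in B}k_i\le\sum_{i\in B}e^{2\tau+\eta(i/M)}\qquad\text{for all }B.
\]
By \eqref{E:binom} and the uniform continuity of $\psi$, there are $\exp(r\CH(2\tau+\eta)+o(r))$ of them. Each satisfies
\[
w_{ij}\le2\tau+\log\langle e^\eta\rangle_{i/M,j/M}+o(1)+O\left(\frac{\sqrt r}{j-i}\right).
\]
Hence \eqref{E:Weyl} gives $\log d(\lambda)\le rh(\tau+\CE(\eta)+o(1))\le\log x$ for large $r$.
\end{proof}

\begin{prop}\label{P:large}
We have $\log R_\g(x)=r(S(\tau)+o(1))$, and Theorem \ref{T:shape} holds for $\tau_*\in(0,\infty]$.
\end{prop}

\begin{proof}
We first discard the weights of large deficit. Let $d(\lambda)\le x$, and put $u:=2\tau+1-\int\phi_{\bm k}$. Since $c_0<1$, Lemma \ref{L:Weyl} gives $u\ge\frac12\CD(\phi_{\bm k})$ for large $r$. By \eqref{E:coercive} we then have $\|\phi_{\bm k}-2\tau\|_1\le C(1+u)$ with $C$ absolute. With $\alpha:=\frac1{2C}$, it follows that
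\[
\frac1r\sum_{i=1}^r\big(\log k_i-2\tau+\alpha|\log k_i-2\tau|\big)\le\frac{3-u}2 .
\]
The number of $\lambda$ with $u>A$ is therefore at most
\[
4\left(e^{2\tau+\frac{3-A}2}\sum_{k\ge1}\frac{e^{-\alpha|\log k-2\tau|}}k\right)^r.
\]
The sum over $k$ is bounded uniformly in $\tau$. We fix an absolute constant $A$ for which this count is at most $e^{(2\tau-1)r}\le e^{(S(\tau)-1)r}$. We call the remaining weights \emph{regular}. They satisfy
\begin{equation}\label{E:regular}
\CD(\phi_{\bm k})\ll1,\qquad|\log k_i-2\tau|\ll r,\qquad\CE(\phi_{\bm k})\le\tau+o(1).
\end{equation}

Let $\delta:=r^{-1/2}$. Group the cells into $O(\delta^{-1}\log r)$ blocks of consecutive cells, so that each block is a single cell or has length at most $\delta$ in the coordinate $\log\frac t{1-t}$. If $M=2r$, we do this symmetrically, with $\frac12$ as an endpoint of a block. Define $\theta_{\bm k}$ on each block as the logarithm of the mean of $e^{\phi_{\bm k}}$ there, rounded up to a multiple of $\delta$. By \eqref{E:regular}, only $\exp(O(\sqrt r\log^2r))$ functions $\theta_{\bm k}$ arise from regular weights. By \eqref{E:binom}, each arises from at most $4e^{r\CH(\theta_{\bm k})}$ weights.

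Moving $s$ and $t$ outwards to the ends of their blocks, unless these are single cells, we see that
\begin{equation}\label{E:sandwich}
\int_s^te^{\theta_{\bm k}-\delta}\le\int_{T_{-\delta}s}^{T_\delta t}e^{\phi_{\bm k}}\qquad\text{and}\qquad\int_s^te^{\phi_{\bm k}}\le\int_{T_{-\delta}s}^{T_\delta t}e^{\theta_{\bm k}}.
\end{equation}
So Lemma \ref{L:coarse} gives $\CE(\theta_{\bm k})\le\tau+o(1)$. Thus every nonempty set $\CB$ of regular weights contains one with
\begin{equation}\label{E:pigeon}
\log\#\CB\le r\CH(\theta_{\bm k})+o(r)\le r(S(\tau)+o(1)).
\end{equation}
Together with Lemma \ref{L:lower}, this proves the first claim.

Suppose that the second claim fails. Then, along a subsequence, the set $\CB$ of regular weights that are not $\ve$-typical satisfies $\log\#\CB\ge r(S(\tau)-o(1))$. Choose $\lambda\in\CB$ as in \eqref{E:pigeon}. By Proposition \ref{P:max} (2), $e^{-2\tau}Y_{\theta_{\bm k}}\to Y_{\phi_{\tau_*}}$ locally uniformly. By \eqref{E:sandwich}, the same holds for $e^{-2\tau}Y_{\phi_{\bm k}}$. Now $Y_{\phi_{\bm k}}(\frac iM)=\frac{y_i}M$ and $M\sim h$. Apart from one added point, the $y_i$ differ from the entries of $\bm\ell$ by at most $1$. Hence the empirical distribution of $e^{-2\tau}\bm\ell/h$ converges to the law with quantile function $Y_{\phi_{\tau_*}}$. So $\lambda$ is eventually $\ve$-typical, a contradiction.
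\end{proof}

\section{Irreducible representations of small dimension}\label{S:small}

Now let $x=e^{rh\tau}$ and assume \eqref{E:regime} with $\tau_*=0$. Put $\Lambda:=\log(1/\tau)$, and let $\kappa\in\{1,2\}$ be the number of partitions attached to a weight. Then $\kappa h\sim2r$ and $\Lambda\le2\log h$, so that
\begin{equation}\label{E:scales}
\Lambda\to\infty,\qquad m\to\infty,\qquad\log x\sim\frac{\kappa m\Lambda}2,\qquad\frac h{\sqrt m}=\sqrt\Lambda\,e^{\Lambda/2}.
\end{equation}
Let $Q:=\lceil\sqrt m\Lambda^3\rceil$, which is $o(h)$. Given a partition $\mu$, delete first its rows of length greater than $Q$, and then the remaining columns of length greater than $Q$. Denote the result by $\mu^\circ$.

\begin{lem}\label{L:trim}
Let $\mu$ run through the partitions attached to weights $\lambda$ with $d(\lambda)\le x$.
\begin{enumerate}
\item Only $o(\sqrt m)$ rows and columns are deleted, and there are $e^{o(\sqrt m)}$ possibilities for their lengths.
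\item For each such $\lambda$ we have $\sum_\mu|\mu^\circ|\le(1+o(1))\kappa m$.
\end{enumerate}
\end{lem}

\begin{proof}
Every factor $\frac{(\lambda+\rho,\alpha)}{(\rho,\alpha)}$ in Weyl's formula is at least $1$, so we may drop any of them.

(1) In type $A$, keep the roots that join a coordinate of $\mu$ to the opposite half of the coordinates. In the other types, keep the roots $e_i+e_j$, where in type $D$ we may assume $\lambda_r\ge0$. This gives
\begin{equation}\label{E:rows}
\sum_i\log\left(1+\frac{\mu_i}h\right)\ll\frac{\log x}r\ll\frac{m\Lambda}h.
\end{equation}
Thus the number $a$ of deleted rows is $O(m\Lambda/Q)=o(\sqrt m)$, and the other rows have total length $O(m\Lambda)$. The number $b$ of deleted columns is therefore also $o(\sqrt m)$, and their lengths also satisfy the bound \eqref{E:rows}.

Let $A:=h/(\sqrt m\Lambda^2)$, which tends to infinity. The number of multisets of integers greater than $Q$ that satisfy \eqref{E:rows} is at most
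\[
e^{O(Am\Lambda/h)}\prod_{j>Q}\left(1-\left(1+\frac jh\right)^{-A}\right)^{-1}.
\]
Here $Am\Lambda/h=\sqrt m/\Lambda$ and $(1+Q/h)^{-A}\le e^{-\Lambda/2}$. Comparison with an integral gives $\sum_{j>Q}(1+j/h)^{-A}\ll\sqrt m\Lambda^2e^{-\Lambda/2}$. So the bound is $e^{o(\sqrt m)}$.

(2) For $i\le Q$ and $j>a+Q$ we have $\mu_j\le b$, and hence $\mu_{a+i}-\mu_j\ge\mu_i^\circ$. We keep the corresponding roots with $Q\Lambda\le j\le\frac r2$. In type $A$ the two partitions use disjoint sets of roots. Since $\mu_i^\circ\le Q$, we obtain
\[
\log x\ge\sum_\mu\sum_{i\le Q}\ \sum_{Q\Lambda\le j\le r/2}\log\left(1+\frac{\mu_i^\circ}j\right)\ge(1-o(1))\frac\Lambda2\sum_\mu|\mu^\circ|.
\]
The claim follows from \eqref{E:scales}.
\end{proof}

\begin{prop}\label{P:small}
We have $\log R_\g(x)\sim2\gamma\kappa\sqrt m\sim\pi r\sqrt{\frac{8\tau}{3\Lambda}}$, and Theorem \ref{T:shape} holds for $\tau_*=0$.
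\end{prop}

\begin{proof}
We use the Boltzmann model of \cite{Fristedt} with $q:=e^{-\gamma/\sqrt m}$. It gives a partition $\sigma$ the probability $q^{|\sigma|}\prod_j(1-q^j)\ge q^{|\sigma|}e^{-\gamma\sqrt m}$. Take $\kappa$ independent copies. A set of $\kappa$-tuples of total size at most $(1+o(1))\kappa m$ then has cardinality at most $e^{(2\gamma\kappa+o(1))\sqrt m}$ times its probability. A tuple of partitions is attached to at most four weights. So Lemma \ref{L:trim} gives $\log R_\g(x)\le(2\gamma\kappa+o(1))\sqrt m$.

In this model the differences $\sigma_j-\sigma_{j+1}$ are independent and geometric with ratio $q^j$. For fixed $u>0$, the part $\sigma_{\lceil u\sqrt m\rceil}$ is thus a sum of independent geometric variables with ratios at most $e^{-\gamma u}$, and its mean is $(v(u)+o(1))\sqrt m$. We apply Chernoff's bound at finitely many $u$ and use monotonicity. This shows that
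\[
\sup_{u\ge\ve/2}\left|m^{-1/2}\sigma_{\lceil u\sqrt m\rceil}-v(u)\right|>\frac\ve2
\]
has probability at most $e^{-c\sqrt m}$ for some $c>0$. By Lemma \ref{L:trim} (1), if $\lambda$ is not $\ve$-typical and $r$ is large, then this event holds for one of its $\mu^\circ$. So there are at most $e^{(2\gamma\kappa-c+o(1))\sqrt m}$ such weights.

It remains to bound $R_\g(x)$ from below. Fix a small $\eta>0$. By the Hardy--Ramanujan formula, $\lfloor(1-\eta)m\rfloor$ has $\exp((2\gamma\sqrt{1-\eta}+o(1))\sqrt m)$ partitions. Remove from each the columns whose length lies outside $I:=[\delta\sqrt m,\sqrt m/\delta]$. If the constant $\delta>0$ is small enough, then the number of possibilities for the removed columns is at most
\[
e^{\eta\sqrt m}\prod_{j\notin I}\left(1-e^{-\eta j/\sqrt m}\right)^{-1}\le e^{2\eta\sqrt m}.
\]
So we are left with at least $e^{(2\gamma-O(\eta))\sqrt m}$ distinct partitions. Each $\kappa$-tuple of them is attached to a weight $\lambda$ with integer coordinates. The representation $V_\lambda$ occurs in a tensor product with one factor for each column. For a column of length $j$, this factor is the $j$th exterior power of the defining representation or of its dual. The logarithm of its dimension is at most
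\[
\log\binom{h+2}j\le j\log\frac{e(h+2)}{\delta\sqrt m}=(1+o(1))\frac{j\Lambda}2 .
\]
Hence $\log d(\lambda)\le(1-\eta+o(1))\log x$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:growth} and \ref{T:shape}]
Theorem \ref{T:shape} is contained in Propositions \ref{P:large} and \ref{P:small}. By the first of these, $S(\tau)=\lim_{r\to\infty}\frac1r\log R_{\mathfrak{sl}_{r+1}}(e^{rh\tau})$ for each fixed $\tau>0$. Let $\tau\to0$ and choose $r=r(\tau)$ sufficiently large. Then Proposition \ref{P:small} gives the stated asymptotic formula for $S$ at $0$. The other properties of $S$ were shown in Section \ref{S:var}.

It is enough to check the formula for $\log R_\g(x)$ along sequences for which either $\g$ is constant or \eqref{E:regime} holds. The first case follows from \eqref{E:Cahn} and \eqref{E:Sbounds}, and the second from the two propositions. Finally, Proposition \ref{P:large} shows that $\frac1r\log R_\g(e^{rh\tau})-S(\tau)\to0$ uniformly on $[a,\infty)$ for each $a>0$. This extends to $[0,\infty)$ by monotonicity, because $S(0^+)=0$.
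\end{proof}

\begin{proof}[Proof of Corollary \ref{C:zeta}]
Partial summation gives $\zeta_\g(\frac\beta h)=\beta r\int_0^\infty R_\g(e^{rh\tau})e^{-\beta r\tau}\,d\tau$. The integrand equals $e^{r(S(\tau)-\beta\tau+o(1))}$ uniformly in $\tau$. Laplace's method applies by \eqref{E:Sbounds}.
\end{proof}

\section{Random representations}\label{S:random}

We write $R:=R_\g$ and $p:=p_\g$, with $p(j):=0$ for $j<0$. Adding a trivial summand shows that $p$ is nondecreasing. The next lemma takes the place of the equivalence of ensembles in \cite{BBN}, and its constants do not depend on $\g$.

\begin{lem}\label{L:transfer}
Let $z\ge1$ and $0<\eta<1$.
\begin{enumerate}
\item If $zR(z)\le n$, then for every set $\CB$ of weights, the $P_n$-expectation of $\frac1n\sum_{\lambda\in\CB}d(\lambda)X_\lambda$ is at most $2\,\#\CB/R(z)$.
\item If $zR(z)\le\frac{\eta n}2$, then $p(\lfloor(1-\eta)n\rfloor)\le e^{-\frac\eta2(R(z)-1)}p(n)$.
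\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $P_n(X_\lambda\ge j)=p(n-jd(\lambda))/p(n)$. So $d(\lambda)X_\lambda$ has expectation $E(d(\lambda))$, where
\[
E(d):=\frac d{p(n)}\sum_{j\ge1}p(n-jd).
\]
The monotonicity of $p$ gives $E(1)-d\le E(d)\le E(1)$. Hence $n=\sum_\lambda E(d(\lambda))\ge R(z)(E(1)-z)$. It follows that $E(d)\le E(1)\le2n/R(z)$ for all $d$.

(2) Let $d_1,\dots,d_K$ be the dimensions of the $K:=R(z)-1$ nontrivial irreducible representations of dimension at most $z$. For $u\ge0$, let $N(u)$ count the vectors $(a_i)\in\N_0^K$ with $\sum a_id_i\le u$. Since $\sum d_i\le\frac{\eta n}2$, comparison with the volume of a simplex gives
\[
\frac{u^K}{K!\prod d_i}\le N(u)\le\frac{(u+\eta n/2)^K}{K!\prod d_i}.
\]
Thus $N(u)\le(1-\frac\eta2)^KN(u+\eta n)$ for $0\le u\le(1-\eta)n$. Now $p(j)$ counts the representations of dimension at most $j$ without trivial summand. Summing the last inequality over the multiplicities of the $V_\lambda$ with $d(\lambda)>z$ proves the claim.
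\end{proof}

\begin{proof}[Proof of Theorem \ref{T:random}]
(1) Suppose first that $\g$ is fixed. If $zR(z)\le n$, then $p(n)\ge2^{R(z)-1}$. We also have $p(n)\le e^{tn}\prod_\lambda(1-e^{-td(\lambda)})^{-1}$ for $t>0$. Taking $z\asymp t^{-1}\asymp n^{h/(h+2)}$ and using \eqref{E:Cahn} gives $\log p(n)\asymp n^{2/(h+2)}$. By \eqref{E:Sbounds}, this is the claim.

Now let $r\to\infty$. Theorem \ref{T:growth} shows that $R(n)=n^{o(1)}$. Fix $0<\eta<1$. For large $r$, we may give each nontrivial $V_\lambda$ with $d(\lambda)\le n^{1-\eta}$ any multiplicity up to $n^{\eta/2}$, and fill up with trivial summands. Together with $p(n)\le(n+1)^{R(n)}$, this yields
\[
\frac\eta2\left(R\left(n^{1-\eta}\right)-1\right)\le\frac{\log p(n)}{\log n}\le2R(n).
\]
By concavity, $S(a\tau)\ge aS(\tau)$ for $0<a<1$. So the claim follows from Theorem \ref{T:growth} on letting $\eta\to0$.

(2) Let $x_0:=e^{rh\tau}=n^{h/(h+2)}$, and define
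\[
(z,x):=\begin{cases}(n/R(n),\,n)&\text{if }\tau_*<\infty,\\[2pt]
(x_0e^{-r^{3/2}},\,x_0e^{r^{3/2}})&\text{if }\tau_*=\infty.\end{cases}
\]
In the first case clearly $zR(z)\le n$. In the second case we use that, by Theorem \ref{T:growth} and \eqref{E:Sbounds},
\begin{equation}\label{E:rough}
R(y)=y^{2/h}e^{O(r)}\qquad\text{uniformly for }y\ge1,
\end{equation}
so that $zR(z)=o(n)$. The numbers $\frac{\log z}{rh}$ and $\frac{\log x}{rh}$ are both $\tau+o(\min(\tau,1))$. Hence $\log R(x)-\log R(z)=o(\omega)$. Also, for large $r$, a weight that is $\frac\ve2$-typical for the parameter $\frac{\log x}{rh}$ is $\ve$-typical for $\tau$.

Let $\CB$ be the set of weights with $d(\lambda)\le x$ that are not $\ve$-typical. Theorem \ref{T:shape} gives $\#\CB=o(R(z))$. By Lemma \ref{L:transfer} (1), the expected dimension carried by $\CB$ is $o(n)$. This completes the proof if $\tau_*<\infty$.

For $\tau_*=\infty$ we still have to control the constituents of dimension greater than $x$. Fix $0<\eta<1$, and put $K:=R(z)-1$ and $t:=\frac{\eta K}{4n}$. Then $K\to\infty$, and \eqref{E:rough} gives $tx=e^{r^{3/2}+O(r)}$. Using \eqref{E:rough} again,
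\[
\sum_{d(\lambda)>x}e^{-td(\lambda)}\le\sum_{j\ge1}R((j+1)x)e^{-jtx}\le Ke^{O(r)}\sum_{j\ge1}(j+1)e^{-jtx}=o(K).
\]
So the number of representations of dimension at most $n$ built from these constituents is at most
\[
e^{tn}\prod_{d(\lambda)>x}\left(1-e^{-td(\lambda)}\right)^{-1}=e^{(\eta/4+o(1))K}.
\]
By Lemma \ref{L:transfer} (2), we conclude that
\[
P_n\Bigg(\sum_{d(\lambda)>x}d(\lambda)X_\lambda\ge\eta n\Bigg)\le e^{(\eta/4+o(1))K}\,\frac{p(\lfloor(1-\eta)n\rfloor)}{p(n)}\le e^{-(\eta/4-o(1))K}\to0.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{S:end}

\begin{enumerate}
\item Our counting results are uniform in $\g$, but they hold on a logarithmic scale for $R_\g$ and a doubly logarithmic scale for $p_\g$. For a fixed algebra they are weaker than those of \cite{Au,BBBF,Cahn,Romik}. An asymptotic formula for $R_\g(x)$ itself with $\log x\asymp r^2$ would require the fluctuations around $f_\tau$.
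\item The tail in \eqref{E:FD} suggests that for $0<\tau_*<\infty$ the largest entry of $\bm\ell$ has order $h^{\beta/(\beta-1)}$ and a Fr\'echet limit law. We have not proved this. It would be interesting to see how the Gumbel law for the height in \cite{BBN} changes as the rank grows.
\item We do not know whether \eqref{E:FD} can be solved in closed form for any $\beta>2$. We also do not know whether Theorem \ref{T:growth} has an analogue for the restricted representations studied in \cite{GLT}.
\end{enumerate}

\end{document}
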